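# A short proof that special cycles on stacks of shtukas are finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breutmann proved that a closed immersion $H\hookrightarrow G$ of smooth affine group schemes over a curve, with $H$ parahoric, induces a finite unramified morphism between the stacks of shtukas. His proof and the later proof of Yun both rest on Anschütz's theorem on extending parahoric torsors. We give a short proof that does not use that theorem, the gluing of torsors, or the algebraicity of any moduli stack.

## 1. The theorem and earlier work

Let $X$ be a smooth projective geometrically connected curve over $\mathbb F_q$, with function field $F$. For an $\mathbb F_q$-scheme $S$ put $X_S=X\times S$ and $\sigma=\mathrm{id}_X\times\mathrm{Frob}_S$, where $\mathrm{Frob}_S$ is the $q$-Frobenius.

Let $G$ be a smooth affine group scheme over $X$. Fix $n\ge 0$ and a decomposition $\{1,\dots,n\}=I_1\sqcup\dots\sqcup I_m$ with $m\geq1$. A *$G$-shtuka* over $S$ consists of:

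- legs $x_1,\dots,x_n\in X(S)$;
- $G$-torsors $\mathcal E_0,\dots,\mathcal E_{m-1}$ on $X_S$;
- isomorphisms $\varphi_j:\mathcal E_{j-1}\to\mathcal E_j$ over $X_S\setminus\Delta_j$, for $1\le j\le m$.

Here $\mathcal E_m:=\sigma^*\mathcal E_0$, and the Cartier divisor $\Delta_j$ is the sum of the graphs of the $x_i$ with $i\in I_j$. Let $\mathrm{Sht}_G$ be the stack of these objects. For $m=1$ it is Breutmann's $\nabla_n\mathscr H^1(X,G)$, with $\tau=\varphi_1^{-1}$. For $I_j=\{j\}$ it is the stack of iterated shtukas used by Yun.

A smooth affine group scheme $H$ over $X$ is *parahoric* if $H_F$ is connected reductive and, over each completed local ring of $X$, it is a parahoric group scheme in the sense of Bruhat and Tits.

> **Theorem.** Let $H\hookrightarrow G$ be a closed immersion of smooth affine group schemes over $X$, with $H$ parahoric. Then $\mathrm{Sht}_H\to\mathrm{Sht}_G$ is schematic, finite and unramified.

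There is no restriction on the characteristic, on the ramification of $H$, or on the position of the legs. The versions with bounded modifications follow at once, since bounds define closed substacks.

### Earlier proofs

This is the main finiteness theorem of Breutmann [Br, Theorem 3.26]. It is stated there for $m=1$, after completing $X^n$ at a fixed tuple of places. That statement follows from the one above by base change. (The independent results of [Br] on changing the curve and on generic isomorphisms are not treated here.)

The simplest earlier proof that I know is Yun's [Yun]. It works over all of $X^n$, and Yun reports that a revised version of [Br] does too. He embeds $\mathrm{Bun}_H$ as a closed substack of a stack of $G$-bundles with a section of an associated vector bundle. He then applies a properness argument from [FYZ].

Both proofs cite Anschütz's theorem [Ans] that parahoric torsors extend across the closed point of certain punctured spectra; Breutmann uses it for generically trivial torsors. The proof of that theorem in [Ans] goes through Mal'cev–Neumann rings, bounds on cohomological dimension obtained by perfectoid methods, and Gille's work on Serre's Conjecture II. Breutmann and Yun also both use Beauville–Laszlo gluing, the ind-properness of affine flag varieties, and a finite type theorem for stacks of bundles from [AH].

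### What is new

The theorem is known. The contribution is its proof, which is simpler in three ways.

1. **Anschütz's theorem is not needed.** The torsor that occurs comes from a curve, and we may enlarge the valuation ring. These two facts reduce the local problem to Lemma 4, which follows from Weierstrass preparation and the freeness of a Galois action.
2. **Finiteness and unramifiedness come from one equation.** Restriction to a large divisor embeds each fibre product in the finite étale scheme $c^{(q)}=\Phi c$, where $\Phi$ is an invertible matrix (Proposition 3).
3. **No torsor is extended or glued.** We embed $G/H$ in a representation over the whole curve, including the bad places. Representability and finite type are then immediate. Closedness comes down to the identity $R((z))\cap K[[z]]=R[[z]]$ (Proposition 5).

Several ideas are borrowed. The plan of passing to sections of a vector bundle is Yun's. Steinberg's theorem and the affine flag variety already appear in [Br]. Reducing to a triviality statement after inverting $z$, and extending Borel reductions, appear in [Ans]. Studying torsors under tori through divisors is in the spirit of [CTS], and restriction to a divisor is Drinfeld's method of level structures [Dr]. Lemma 1 combines Chevalley's construction with a trick from the theory of observable subgroups [BHM]; compare [PR, Proposition 1.3].

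## 2. Notation and quoted results

Put $k=\overline{\mathbb F}_q$, $R=k[[t]]$, $K=k((t))$ and $R((z))=R[[z]][1/z]$. To *enlarge $R$* means to replace it by its integral closure in a finite extension of $K$. The new ring is again a power series ring over $k$, and we again call its variable $t$.

Besides textbook algebraic geometry and algebraic groups, we use three standard results. All three are also used in [Br].

**(F1) Quotients.** For a closed immersion $H\hookrightarrow G$ of smooth affine $X$-group schemes, $Y=G/H$ is a smooth separated $X$-scheme of finite type, and $G\to Y$ is an $H$-torsor [Ana, Théorème 4.C]. If $H_F$ is reductive, then $Y_F$ is affine (apply [Rn] after embedding $G_F$ in a general linear group).

**(F2) Steinberg's theorem.** Over the function field of a curve over an algebraically closed field, every connected reductive group is quasi-split, and all its torsors are trivial [St, Theorem 1.9], [BS, §8.6].

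**(F3) Affine flag varieties.** For a parahoric group scheme $H$ over $k[[z]]$, the affine flag variety $\mathrm{Fl}=LH/L^+H$ is ind-proper [Rz, Theorem A]. The map $LH\to\mathrm{Fl}$ has sections étale locally [PR, Theorem 1.4].

We use (F3) only through the factorization
$$H(K((z)))=H(R((z)))\cdot H(K[[z]]).\tag{1}$$
To see this, note that an element $h$ of the left side defines a $K$-point of $\mathrm{Fl}$. This point extends to an $R$-point, which lifts to some $h_1\in LH(R)=H(R((z)))$ because $R$ is strictly henselian. Then $h_1^{-1}h\in L^+H(K)=H(K[[z]])$.

In §§3, 4 and 6, the groups $H\subset G$ are as in the Theorem, and $Y=G/H$.

## 3. Embedding $G/H$ in a representation

A *representation* is a vector bundle on $X$ with a linear $G$-action. We identify vector bundles with their total spaces. A quasi-coherent $G$-module is the filtered union of its coherent submodules [LMB, Proposition 15.4]. If it is torsion-free, these submodules are representations, since $X$ is a smooth curve.

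**Lemma 1.** *There are a representation $V$ and a $G$-equivariant immersion $Y\to V$ such that $Y_F\to V_F$ is a closed immersion.*

*Proof.* View $\mathcal O_G$ as a sheaf on $X$, with $G$ acting by right translation, and let $\mathcal I$ be the ideal of $H$. Choose a representation $M\subset\mathcal O_G$ such that $N=M\cap\mathcal I$ generates $\mathcal I$. Then $N$ is $H$-stable. It is a subbundle of $M$, because $M/N\subset\mathcal O_H$ is torsion-free.

If a point $g$ of $G$, with values in any $X$-scheme, stabilizes $N$, then $f(g)=(gf)(1)=0$ for all local sections $f$ of $N$. Hence $g$ lies in $H$. So $H$ is the stabilizer of $N$. By the Plücker embedding, it is also the stabilizer of the line subbundle
$$\ell_1=\det N\subset V_1=\textstyle\bigwedge^{\operatorname{rk}N}M.$$

Let $\chi$ be the character of $H$ on $\ell_1$. The functions $f$ on $G_F$ with $f(gh)=\chi(h)^{-1}f(g)$ for $h\in H_F$ are the sections of a line bundle on $Y_F$. Since $Y_F$ is affine, there is such an $f\neq0$. Choose a representation $V_2\subset\mathcal O_G$ whose generic fibre contains $f$, and let $\ell_2\subset V_2$ be the line subbundle with generic fibre $Ff$. As $H$ is flat, it acts on $\ell_2$ by $\chi^{-1}$.

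Thus $H$ fixes $\ell=\ell_1\otimes\ell_2\subset V_1\otimes V_2$ pointwise. Conversely, a point of $G$ that fixes $\ell$ stabilizes $\ell_1$, by the Segre embedding, and so lies in $H$. The inclusion of $\ell$ is therefore a section of $\mathcal Hom(\ell,V_1\otimes V_2)$ with stabilizer exactly $H$, where $G$ acts on the target only. Its orbit map is a finite type monomorphism from $Y$ to a vector bundle. By Zariski's main theorem, $\rho:Y\to X$ is quasi-affine.

Hence, for every sufficiently large representation $W\subset\rho_*\mathcal O_Y$, the evaluation map $Y\to W^\vee$ is an immersion [EGA II, 5.1.9]. Take $W$ so large that $W_F$ also generates the coordinate ring of $Y_F$, and put $V=W^\vee$. ∎

Fix such an immersion. Twisting it by a $G$-torsor $\mathcal E$ on $X_S$ gives an immersion
$$Y_{\mathcal E}=\mathcal E/H\hookrightarrow V_{\mathcal E}$$
into a vector bundle on $X_S$. It is a closed immersion over the generic point of $X$. Sections of $Y_{\mathcal E}$ are the same as reductions of $\mathcal E$ to $H$: the reduction attached to a section is the pullback of the $H$-torsor $\mathcal E\to Y_{\mathcal E}$.

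## 4. Frobenius-invariant sections

For a scheme $\mathcal Y$ over $X_S$, let $\mathrm{Sec}(\mathcal Y)$ be the functor sending an $S$-scheme $S'$ to the set of sections of $\mathcal Y$ over $X_{S'}$. For an effective divisor $D\subset X$, define $\mathrm{Sec}_D(\mathcal Y)$ in the same way, using sections over $D_{S'}$. If $\mathcal V$ is a vector bundle on $X_S$, then $\mathrm{Sec}_D(\mathcal V)$ is a vector bundle on $S$.

**Lemma 2.**

(a) *The operation $\mathrm{Sec}$ preserves open immersions and closed immersions.*

(b) *Let $S$ be affine of finite type, $\mathcal V$ a vector bundle on $X_S$, and $v\in X$ a closed point. For $D=dv$ with $d\gg0$, the restriction map $\mathrm{Sec}(\mathcal V)\to\mathrm{Sec}_D(\mathcal V)$ is a closed immersion. In particular, $\mathrm{Sec}(\mathcal V)$ is an affine $S$-scheme of finite type.*

*Proof.* (a) Pull the subscheme back along a section over $X_{S'}$, with $S'$ affine. This gives an open or closed subscheme $\Omega\subset X_{S'}$. We must represent the condition that $\Omega$ becomes the whole curve after a base change of $S'$.

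If $\Omega$ is open, remove from $S'$ the image of $X_{S'}\setminus\Omega$, which is closed because $X$ is proper. If $\Omega$ is closed, cover $X$ by affine opens $\operatorname{Spec}C$. Expand the equations of $\Omega$, which lie in $C\otimes\mathcal O(S')$, in an $\mathbb F_q$-basis of $C$. The condition is the vanishing of all the coefficients.

(b) For some $d_0$, the bundle $\mathcal V^\vee(d_0v)$ is generated by finitely many global sections. So $\mathcal V$ is a subbundle of $\mathcal W_S$, where $\mathcal W$ is a finite sum of copies of $\mathcal O_X(d_0v)$. For $d>d_0$, the map of $\mathbb F_q$-vector spaces $H^0(X,\mathcal W)\to H^0(D,\mathcal W|_D)$ is injective. With (a), this shows that
$$\mathrm{Sec}(\mathcal V)\to\mathrm{Sec}(\mathcal W_S)\to\mathrm{Sec}_D(\mathcal W_S)$$
is a closed immersion. It factors through the closed subscheme $\mathrm{Sec}_D(\mathcal V)$. ∎

Now fix a $G$-shtuka over $S$. For $W=Y$ or $W=V$, let
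$$Z(W)\subset\prod_{j=0}^{m-1}\mathrm{Sec}(W_{\mathcal E_j})$$
be the subfunctor of tuples $(s_0,\dots,s_{m-1})$ that satisfy
$$\varphi_j(s_{j-1})=s_j\ \text{ outside }\Delta_j\quad(1\le j\le m),\qquad\text{where } s_m:=\sigma^*s_0.\tag{2}$$
All products here are over $S$. Note that $s_0\mapsto\sigma^*s_0$ is a morphism of $S$-functors, because Frobenius commutes with every morphism of $\mathbb F_q$-schemes.

For $W=Y$, condition (2) says that the $\varphi_j$ respect the reductions to $H$. Therefore
$$Z(Y)=S\times_{\mathrm{Sht}_G}\mathrm{Sht}_H.\tag{3}$$

**Proposition 3.** *Let $S$ be of finite type over $\mathbb F_q$. Zariski locally on $S$, the functor $Z(V)$ is a closed subscheme of a finite étale $S$-scheme.*

*Proof.* Shrinking $S$ around a given point, we may assume that $S$ is affine and that all legs avoid some closed point $v\in X$. Write $\mathcal V_j=V_{\mathcal E_j}$.

For large $b$, each $\varphi_j$ extends to a linear map $\mathcal V_{j-1}\to\mathcal V_j(b\Delta_j)$ on $X_S$. The divisor $\Delta_j$ stays Cartier after every base change of $S$. So the $j$-th condition in (2) is the equality of two morphisms to the affine $S$-scheme $\mathrm{Sec}(\mathcal V_j(b\Delta_j))$. Hence $Z(V)$ is closed in $\prod_j\mathrm{Sec}(\mathcal V_j)$. By Lemma 2(b), it is closed in $\prod_j\mathrm{Sec}_D(\mathcal V_j)$ for $D=dv$ with $d\gg0$.

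It lies in the closed subscheme $Z_D$ defined by the equations (2) over $D$. Over $D_S$ all the $\varphi_j$ are isomorphisms, so we can eliminate $s_1,\dots,s_{m-1}$:
$$Z_D\cong\{\,s\in\mathrm{Sec}_D(\mathcal V_0):\ \sigma^*s=\varphi_m\cdots\varphi_1(s)\,\}.$$

Shrink $S$ so that $H^0(D_S,\mathcal V_0)$ has a basis $e_1,\dots,e_r$ over $\mathcal O(S)$. The $\sigma^*e_i$ form a basis of $H^0(D_S,\mathcal V_m)$, and $\sigma^*(\sum c_ie_i)=\sum c_i^q\,\sigma^*e_i$. In these bases $\varphi_m\cdots\varphi_1$ is an invertible matrix $\Phi$, and $Z_D\subset\mathbb A^r_S$ is defined by
$$c_i^q=\sum_{l=1}^r\Phi_{il}\,c_l\qquad(1\le i\le r).$$
This scheme is finite over $S$, since the monomials with all exponents less than $q$ span its coordinate ring. It is étale, since its Jacobian matrix is $-\Phi$. ∎

## 5. Torsors over $R((z))$

The next lemma replaces the appeal to Anschütz's theorem.

**Lemma 4.** *Let $H$ be a quasi-split connected reductive group over $E=k((z))$. Let $P$ be an $H$-torsor over $A=R((z))$ that has a point over $L=\operatorname{Frac}A$. Then $P$ becomes trivial after enlarging $R$.*

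*Proof.* The ring $A=k[[t,z]][1/z]$ is factorial of dimension one, hence a principal ideal domain. Fix $p\in P(L)$.

*Reduction to a torus.* Let $B\subset H$ be a Borel subgroup with unipotent radical $U$, and put $T=B/U$. The scheme $P/B$ is projective over $A$, so the image of $p$ extends to an $A$-point of $P/B$. Its preimage in $P$ is a $B$-torsor $Q$ with $p\in Q(L)$.

Suppose that the $T$-torsor $Q/U$ has a section. The preimage of that section in $Q$ is a $U$-torsor. It is trivial, because $\operatorname{Spec}A$ is affine and $U$ is a successive extension of vector groups. So it suffices to treat the case $H=T$.

*The case of a torus.* Let $E'=k((u))$ be a finite Galois extension of $E$ that splits $T$. Let $\Gamma$ be its Galois group and $\Lambda$ the cocharacter lattice of $T_{E'}$. Then
$$A'=A\otimes_EE'=R((u))$$
is a principal ideal domain. The group $\Gamma$ acts on it by $R$-algebra automorphisms, with ring of invariants $A$.

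Since $T_{A'}$ is split and $\operatorname{Pic}A'=0$, there is a point $p'\in P(A')$. Write
$$p'=pf,\qquad f\in T(L')=\Lambda\otimes L'^{\times},\qquad L'=\operatorname{Frac}A'.$$
For each maximal ideal $\mathfrak p$ of $A'$, put $\lambda_{\mathfrak p}=\operatorname{ord}_{\mathfrak p}(f)\in\Lambda$. For $\gamma\in\Gamma$ we have $\gamma(p')=p'\cdot f^{-1}\gamma(f)$, so $f^{-1}\gamma(f)\in T(A')$. This means that
$$\lambda_{\gamma\mathfrak p}=\gamma\lambda_{\mathfrak p}.\tag{4}$$
In particular the finite set $\Sigma=\{\mathfrak p:\lambda_{\mathfrak p}\ne0\}$ is $\Gamma$-stable.

In a basis of $\Lambda$, the coordinates of $f$ are quotients of nonzero elements of $R[[u]]$. By Weierstrass preparation, each of these elements is the product of a unit, a power of $t$ and a distinguished polynomial in $u$. Enlarge $R$ so that these finitely many polynomials split, and base change $p$, $p'$ and $f$. Now every member of $\Sigma$ is either $(t)$ or of the form $(u-a)$ with $0\ne a\in tR$.

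*A prime $\mathfrak p=(u-a)$ of this form has trivial stabilizer in $\Gamma$.* Indeed, an element of the stabilizer induces an $R$-algebra automorphism of $A'/\mathfrak p=R[1/a]=K$, which must be the identity. The field $E'$ embeds equivariantly in $A'/\mathfrak p$, so the element is trivial.

We can therefore choose generators $\varpi_{\mathfrak p}$ of the primes $\mathfrak p\in\Sigma$ such that $\varpi_{\gamma\mathfrak p}=\gamma\varpi_{\mathfrak p}$. For $(t)$ take $t$. In every other orbit, choose a generator of one prime and take its conjugates. By (4), the element
$$f_0=\prod_{\mathfrak p\in\Sigma}\lambda_{\mathfrak p}(\varpi_{\mathfrak p})\in T(L')$$
is $\Gamma$-invariant. It has the same order as $f$ at every prime, so $f^{-1}f_0\in T(A')$. Hence
$$pf_0=p'\cdot f^{-1}f_0\in P(A')^\Gamma=P(A).\qquad∎$$

## 6. Closedness, and proof of the Theorem

**Proposition 5.** *Let $S$ be affine of finite type over $\mathbb F_q$, and let $\mathcal E$ be a $G$-torsor on $X_S$. Then $\mathrm{Sec}(Y_{\mathcal E})\to\mathrm{Sec}(V_{\mathcal E})$ is a closed immersion.*

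*Proof.* By Lemmas 1 and 2, this is an immersion of $\mathbb F_q$-schemes of finite type. If its image were not closed, some integral curve meeting the image would pass through a closed point outside it. Normalizing and completing this curve over $k$ would give an $R$-point with generic point in the image and closed point outside. So it suffices to prove the following.

> Let $\mathcal E$ be a $G$-torsor on $X_R$, and let $s$ be a section of $V_{\mathcal E}$ whose restriction to $X_K$ lies in $Y_{\mathcal E}$. Then $s$ lies in $Y_{\mathcal E}$.

The locally closed subscheme $\Omega=s^{-1}(Y_{\mathcal E})$ of the integral scheme $X_R$ contains $X_K$, so it is open. Its intersection with the integral scheme $X_R\times_X\operatorname{Spec}F$ is dense, and it is closed because $Y_F$ is closed in $V_F$. So $\Omega$ contains $X_R\times_X\operatorname{Spec}F$. Over $\Omega$, the section $s$ defines an $H$-torsor $P\subset\mathcal E|_\Omega$.

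We must show that $\Omega$ contains every closed point $x$ of $X_R$. Such a point lies in the special fibre $X_k$, and enlarging $R$ does not affect the question. Let $z$ be a local parameter of $X_k$ at $x$, so that $\widehat{\mathcal O}_{X_R,x}=R[[z]]$. Then $\operatorname{Spec}R((z))$ lies over the generic point of $X$, and $\operatorname{Spec}K[[z]]$ maps to $X_K$. So both map into $\Omega$.

After enlarging $R$, the torsor $P$ has a point over each of these two rings:

- By (F2), $P$ is trivial over the function field of $X_{\overline K}$. After enlarging $R$, it is trivial over the function field of $X_K$, and hence over $\operatorname{Frac}R((z))$. Also by (F2), $H$ is quasi-split over $k(X)\subset k((z))$. After a further enlargement, Lemma 4 gives a point $p_1\in P(R((z)))$.
- After enlarging $R$, the fibre of $P_{K[[z]]}$ at $z=0$ has a $K$-point. Since $P$ is smooth, Hensel's lemma lifts it to a point $p_2\in P(K[[z]])$.

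Over $K((z))$ we have $p_2=p_1h$ for some $h\in H(K((z)))$. By (1), we can write $h=h_1h_2^{-1}$ with $h_1\in H(R((z)))$ and $h_2\in H(K[[z]])$. Then
$$e:=p_1h_1=p_2h_2\ \in\ \mathcal E(R((z)))\cap\mathcal E(K[[z]])=\mathcal E(R[[z]]).$$
The last equality holds because $\mathcal E$ is affine over $X_R$ and $R((z))\cap K[[z]]=R[[z]]$ inside $K((z))$.

The image of $e$ is a section of $Y_{\mathcal E}$ over $R[[z]]$. As a section of the vector bundle $V_{\mathcal E}$, it agrees with $s$ over $K[[z]]$, and therefore over $R[[z]]$. Thus $x\in\Omega$. ∎

**Proof of the Theorem.** By (3), we must show that $Z(Y)$ is a finite unramified $S$-scheme for every $G$-shtuka over a scheme $S$. This is Zariski local on $S$, so let $S$ be affine. A shtuka is given by finitely presented data, so it descends to a finitely generated subring of $\mathcal O(S)$. We may therefore assume that $S$ is of finite type.

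Since $Y\to V$ is an equivariant monomorphism, $Z(Y)\to Z(V)$ is a base change of
$$\prod_j\mathrm{Sec}(Y_{\mathcal E_j})\longrightarrow\prod_j\mathrm{Sec}(V_{\mathcal E_j}).$$
So it is a closed immersion by Proposition 5. By Proposition 3, $Z(Y)$ is then, locally on $S$, a closed subscheme of a finite étale $S$-scheme. Hence it is a scheme, finite and unramified over $S$. ∎

## 7. Complement: arbitrary smooth subgroups

Breutmann also shows that part of the Theorem holds without the parahoric hypothesis [Br, Theorem 3.23]. This was not used above. We include it for completeness; the last paragraph of the proof is his argument.

**Proposition 6.** *For any closed immersion $H\hookrightarrow G$ of smooth affine group schemes over $X$, the morphism $\mathrm{Sht}_H\to\mathrm{Sht}_G$ is schematic and unramified.*

*Proof.* Again we may take $S$ affine of finite type, and (3) still holds. The construction of $\ell_1\subset V_1$ in Lemma 1 did not use reductivity. It gives an equivariant monomorphism from $Y$ to the projective bundle of lines in $V_1$, and this map is quasi-affine by Zariski's main theorem. So each $Y_{\mathcal E_j}$ is quasi-projective over $S$. Hence $\mathrm{Sec}(Y_{\mathcal E_j})$ is an open subscheme of a Hilbert scheme, locally of finite type over $S$ [Gr, §4.c].

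A section $s_j$ determines a line subbundle $\mathcal L_j\subset (V_1)_{\mathcal E_j}$. For large $b$, condition (2) says that the maps
$$\mathcal L_{j-1}\to\big((V_1)_{\mathcal E_j}/\mathcal L_j\big)(b\Delta_j)$$
induced by the $\varphi_j$ vanish. This is a closed condition, by Lemma 2(a) applied to a zero section. So $Z(Y)$ is a scheme locally of finite type over $S$.

Suppose that two points of $Z(Y)(S')$ agree on a closed subscheme $S'_0$ defined by a square-zero ideal. The Frobenius of $S'$ factors through $S'_0$, so the two points have the same $s_m=\sigma^*s_0$. By (2), $s_j$ determines $s_{j-1}$ outside the Cartier divisor $\Delta_j$, and hence everywhere, since $Y$ is separated. By descending induction on $j$ the two points coincide. So $Z(Y)\to S$ is unramified. ∎

## References

- **[Ana]** S. Anantharaman, *Schémas en groupes, espaces homogènes et espaces algébriques sur une base de dimension 1*, Mém. Soc. Math. France 33 (1973).
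- **[Ans]** J. Anschütz, *Extending torsors on the punctured $\mathrm{Spec}(A_{\mathrm{inf}})$*, J. reine angew. Math. 783 (2022); arXiv:1804.06356.
- **[AH]** E. Arasteh Rad and U. Hartl, *Uniformizing the moduli stacks of global $\mathfrak G$-shtukas*, IMRN (2021); arXiv:1302.6351.
- **[BHM]** A. Białynicki-Birula, G. Hochschild and G. D. Mostow, *Extensions of representations of algebraic linear groups*, Amer. J. Math. 85 (1963).
- **[BS]** A. Borel and T. A. Springer, *Rationality properties of linear algebraic groups II*, Tôhoku Math. J. 20 (1968).
- **[Br]** P. Breutmann, *Functoriality of moduli spaces of global $\mathbb G$-shtukas*, arXiv:1902.10602 (2019).
- **[CTS]** J.-L. Colliot-Thélène and J.-J. Sansuc, *Principal homogeneous spaces under flasque tori: applications*, J. Algebra 106 (1987).
- **[Dr]** V. G. Drinfeld, *Varieties of modules of $F$-sheaves*, Funct. Anal. Appl. 21 (1987).
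- **[EGA II]** A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique II*, Publ. Math. IHÉS 8 (1961).
- **[FYZ]** T. Feng, Z. Yun and W. Zhang, *Higher Siegel–Weil formula for unitary groups: the non-singular terms*, Invent. Math. 235 (2024).
- **[Gr]** A. Grothendieck, *Techniques de construction et théorèmes d'existence en géométrie algébrique IV: les schémas de Hilbert*, Séminaire Bourbaki, exposé 221 (1961).
- **[LMB]** G. Laumon and L. Moret-Bailly, *Champs algébriques*, Springer, 2000.
- **[PR]** G. Pappas and M. Rapoport, *Twisted loop groups and their affine flag varieties*, Adv. Math. 219 (2008).
- **[Rn]** R. W. Richardson, *Affine coset spaces of reductive algebraic groups*, Bull. London Math. Soc. 9 (1977).
- **[Rz]** T. Richarz, *Affine Grassmannians and geometric Satake equivalences*, IMRN (2016); arXiv:1311.1008.
- **[St]** R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS 25 (1965).
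- **[Yun]** Z. Yun, *Special cycles for Shtukas are closed*, Pure Appl. Math. Q. 18 (2022), 2203–2220; arXiv:2204.10980.
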